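\documentclass[nofootinbib,notitlepage]{revtex4-1}
\usepackage{amsfonts,amssymb,amsmath,bm}
\usepackage[colorlinks]{hyperref}

\begin{document}

\title{{\Large Deformed McVittie solution in $f(T)$ gravity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that McVittie geometry solves the equations of $f(T)$ gravity, for any $f$, with torsion scalar $T=-6H^{2}$ and a scale factor governed by the modified Friedmann equation. It thus describes a black hole in the standard $f(T)$ cosmology, whereas the known solution, which has $T=0$, expands as in general relativity. The tetrad is real and explicit: it is the Cartesian one, rotated about the radial direction by the angle $\arcsin\sqrt{2m/R}$. We also prove that there is no third possibility. For nonlinear $f$ and a varying Hubble parameter, any tetrad of McVittie geometry that solves the equations with a comoving perfect fluid has either constant $T$ or $T=-6H^{2}$, and no symmetry of the tetrad is assumed. The construction extends to closed universes and meets an obstruction in open ones.
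\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Teleparallel theories describe gravity by means of a tetrad field and the torsion of the flat connection it defines. A particular quadratic invariant $T$ of this torsion yields the dynamics of general relativity (GR), and replacing it with a function $f(T)$ yields a modified theory whose equations are still of second order \cite{Fer07,Bah23}. Most of the interest in $f(T)$ gravity comes from cosmology. The Cartesian tetrad of a flat Friedmann-Lema\^{\i}tre-Robertson-Walker (FLRW) universe has $T=-6H^{2}$, and the resulting Friedmann equation can produce accelerated expansion at early \cite{Fer07} or late times \cite{Ben09,Lin10}. Inhomogeneous solutions are much harder to obtain. The action is not invariant under local Lorentz transformations \cite{Li11}, so one has to find the frame together with the metric.

In this work we study a black hole embedded in such a universe. In GR the simplest model is McVittie geometry \cite{McV33,Nol98,Kal10}. Bejarano, Ferraro and Guzm\'an \cite{Bej17} showed that it admits a tetrad with $T=0$, and concluded that it survives undeformed in $f(T)$ gravity. Since $T$ is constant, the equations reduce to those of Einstein with rescaled constants. The surrounding universe then expands as in GR, and the frame does not become the standard cosmological one when the mass is removed. To our knowledge, no exact McVittie solution with the modified expansion law has been given. The later literature has determined the general spherically symmetric tetrad and its field equations \cite{Hoh19,Col24,Hoo24} and has produced static solutions \cite{Bah22}. Generalized McVittie metrics have been studied perturbatively in new general relativity, a different teleparallel theory \cite{Yil26}. Outside teleparallelism, McVittie geometry is known to solve cuscuton-like theories, where a scalar field is constant on the cosmological slices \cite{Abd14,Mir22}.

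We will obtain the missing solution by making $T$ itself constant on those slices. This is achieved with a spatial triad of divergence-free vectors, which results from a rotation about the radial direction. Such a rotation is familiar from closed FLRW universes \cite{Fer11a,Tam12}, and it is one of the two free functions of the general spherically symmetric frame \cite{Hoh19,Col24}. The new point is that in McVittie geometry a single choice of the angle solves the antisymmetric equations, makes $T$ homogeneous, and closes the symmetric equations for every $f$. We will then drop all symmetry assumptions on the tetrad and prove that this branch and the branch of constant $T$ exhaust the solutions with a comoving perfect fluid.

The paper is organized as follows. Section \ref{sec:tele} casts the field equations in a convenient form, and Section \ref{sec:geo} collects the required properties of McVittie geometry. Section \ref{sec:sol} constructs the solution with $T=-6H^{2}$. Section \ref{sec:all} classifies the solutions. Section \ref{sec:curv} deals with spatial curvature, and Section \ref{sec:concl} contains the conclusions.

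\section{Teleparallel framework}
\label{sec:tele}

Let $\{\mathbf e_a\}$ be a tetrad and $\{\mathbf e^a\}$ its dual, so that $g_{\mu\nu}=\eta_{ab}\,e^a_\mu e^b_\nu$ with $\eta_{ab}=\mathrm{diag}(1,-1,-1,-1)$. All the fields are real and smooth. We denote by $\nabla$ the Levi-Civita connection, and by $\widetilde\nabla$ the Weitzenb\"ock connection, defined by $\widetilde\nabla\mathbf e_a=0$. We work with vanishing spin connection, to which the covariant formulation of the theory can always be reduced locally \cite{Bah23}.

\subsection{The torsion scalar}

The difference between the two connections is the tensor
\begin{equation}
C_{\mu\nu\lambda}=e^a_\lambda\,\nabla_\mu e_{a\nu}=-C_{\mu\lambda\nu}\ ,\qquad
\nabla_\mu X_\nu-\widetilde\nabla_\mu X_\nu=C_{\mu\nu\lambda}X^\lambda\ ,
\label{eq:C}
\end{equation}
which is the contorsion up to a sign. Its trace $c_\lambda=g^{\mu\nu}C_{\mu\nu\lambda}$ collects the divergences of the four vectors, $c_\lambda e_a^\lambda=\nabla_\mu e_a^\mu$. The torsion and the superpotential are
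\begin{equation}
T^\lambda{}_{\mu\nu}=e_a^\lambda(\partial_\mu e^a_\nu-\partial_\nu e^a_\mu)=C_{\mu\nu}{}^{\lambda}-C_{\nu\mu}{}^{\lambda}\ ,\qquad
2S_\lambda{}^{\mu\nu}=-C_\lambda{}^{\mu\nu}-c^\mu\delta^\nu_\lambda+c^\nu\delta^\mu_\lambda\ .
\label{eq:torsion}
\end{equation}
The torsion scalar is then
\begin{equation}
T=S_\lambda{}^{\mu\nu}\,T^\lambda{}_{\mu\nu}=C_{\mu\nu\lambda}C^{\nu\mu\lambda}-c_\lambda c^\lambda=-\mathcal R-2\nabla_\mu c^\mu\ ,
\label{eq:T}
\end{equation}
where $\mathcal R$ is the Levi-Civita scalar curvature. Our signs are such that flat FLRW spacetime has $\mathcal R=-6\dot H-12H^2$ and $G_{00}=3H^2$.

\subsection{$f(T)$ gravity}

The gravitational action is $(2\kappa)^{-1}\int d^4x\,e\,f(T)$, with $\kappa=8\pi G$ and $f$ a smooth function on an interval containing the values of $T$. Let
\begin{equation}
F=f'(T)\ ,\qquad V=\tfrac12\,(f-TF)\ ,\qquad\text{so that}\qquad dV=-\tfrac12\,T\,dF\ .
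\end{equation}
The sixteen field equations \cite{Li11,Bah23} can be written as
\begin{equation}
F\,G_{\mu\nu}+V g_{\mu\nu}+E_{\mu\nu}=\kappa\,\Theta_{\mu\nu}\ ,
\label{eq:eom}
\end{equation}
where $\Theta_{\mu\nu}$ is the symmetric energy-momentum tensor and $E_\lambda{}^\nu=-2S_\lambda{}^{\mu\nu}\partial_\mu F$, that is
\begin{equation}
E_{\mu\nu}=-C_{\mu\nu\lambda}\,\partial^\lambda F-\partial_\mu F\,c_\nu+g_{\mu\nu}\,c_\lambda\partial^\lambda F\ .
\label{eq:E}
\end{equation}
If $T$ is constant then $E_{\mu\nu}=0$, and for $F\neq0$ one has Einstein's equations with Newton constant $G/F$ and a cosmological term. This is the mechanism used in Ref.~\cite{Bej17}.

Two properties of $E_{\mu\nu}$ will be needed. The first follows directly from Eq.~\eqref{eq:E}:
\begin{equation}
E_{\mu\nu}\,\partial^\nu F=0\ .
\label{eq:kernel}
\end{equation}
The second comes from the diffeomorphism invariance of the action \cite{Li11,Gol20}. A vector field $\xi$ produces the variation $e_{a\nu}\,\delta e^a_\mu=\xi^\lambda C_{\lambda\mu\nu}+\nabla_\mu\xi_\nu$. On a solution the left side of Eq.~\eqref{eq:eom} is symmetric, so its contraction with the first term vanishes. Invariance then makes it divergence-free, which means that
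\begin{equation}
\nabla^\mu E_{\mu\nu}=-\left(G_{\mu\nu}-\tfrac12\,T g_{\mu\nu}\right)\partial^\mu F\ .
\label{eq:bianchi}
\end{equation}

\section{McVittie geometry}
\label{sec:geo}

In isotropic coordinates, with $r=|\mathbf x|$, the spatially flat McVittie metric reads
\begin{equation}
ds^2=N^2dt^2-B^2d\mathbf x^2\ ,\qquad N=\frac{1-\mu}{1+\mu}\ ,\qquad B=a\,(1+\mu)^2\ ,\qquad \mu=\frac{m}{2ar}\ ,
\label{eq:mcv}
\end{equation}
where $m>0$ is a constant and $a(t)$ is the scale factor. We work in the region $\mu<1$. There the area radius $R=Br$ exceeds $2m$, and with $H=\dot a/a$ one has
\begin{equation}
N=\sqrt{1-2m/R}\ ,\qquad \partial_t\ln B=NH\ ,\qquad 1+r\,\partial_r\ln B=N\ .
\label{eq:ident}
\end{equation}
Each surface of constant $t$ is isometric to a static slice of Schwarzschild spacetime, so its scalar curvature ${}^3\mathcal R$ vanishes.

Much of the calculation applies to a wider class of metrics, which we will call \emph{shear-free}. These have the form
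\begin{equation}
ds^2=N^2dt^2-h_{ij}\,dx^idx^j\ ,\qquad \partial_th_{ij}=2N H(t)\,h_{ij}\ ,\qquad G_{\mu\nu}=\bar\rho\,u_\mu u_\nu-\bar p\,P_{\mu\nu}\ ,
\label{eq:class}
\end{equation}
where $\mathbf u=N^{-1}\partial_t$ and $P_{\mu\nu}=g_{\mu\nu}-u_\mu u_\nu$. For them, the standard $3+1$ formulas give
\begin{gather}
\nabla_\mu u_\nu=HP_{\mu\nu}+u_\mu A_\nu\ ,\qquad A_\nu=-P_\nu{}^\mu\,\partial_\mu\ln N\ ,\qquad \nabla_\mu A^\mu=\frac{\Delta_hN}{N}\ ,
\label{eq:kin}\\
\bar\rho=3H^2+\tfrac12\,{}^3\mathcal R\ ,\qquad
-\mathcal R={}^3\mathcal R+12H^2+\frac{6\dot H}{N}-\frac{2\Delta_hN}{N}\ .
\label{eq:gauss}
\end{gather}
Moreover, a vector $X$ tangent to the slices satisfies $\nabla_\mu X^\mu=N^{-1}\mathrm{div}_h(NX)$. The metric \eqref{eq:mcv} is shear-free for any $a(t)$, with \cite{Kal10}
\begin{equation}
\bar\rho=3H^2\ ,\qquad \bar p=-3H^2-\frac{2\dot H}{N}\ .
\label{eq:mcvG}
\end{equation}

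As in McVittie's model, the source will always be a perfect fluid comoving with $\mathbf u$,
\begin{equation}
\Theta_{\mu\nu}=\rho\,u_\mu u_\nu-p\,P_{\mu\nu}\ .
\label{eq:fluid}
\end{equation}
The functions $\rho$ and $p$ are not restricted in advance. In particular, we do not assume that $\rho$ is homogeneous.

\section{McVittie solution with $T=-6H^2$}
\label{sec:sol}

Our strategy is to take $\mathbf e_0=\mathbf u$ and to complete it with a triad that is divergence-free on each slice,
\begin{equation}
\mathbf e_0=\mathbf u\ ,\qquad \mathrm{div}_h\,\mathbf e_i=0\ ,\qquad i=1,2,3\ .
\label{eq:gauge}
\end{equation}
Let us first see what this accomplishes in any shear-free metric. The spacetime divergences of the tetrad are $3H$ and $\mathbf e_i(\ln N)$, so $c_\nu=3Hu_\nu-A_\nu$ and
\begin{equation}
\nabla_\mu c^\mu=\frac{3\dot H}{N}+9H^2-\frac{\Delta_hN}{N}\ .
\end{equation}
When this is inserted in Eq.~\eqref{eq:T} together with Eq.~\eqref{eq:gauss}, all the terms containing the lapse cancel:
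\begin{equation}
T={}^3\mathcal R-6H^2\ .
\label{eq:Tgauge}
\end{equation}
Suppose now that ${}^3\mathcal R$ depends only on $t$. Then so does $F$, and $\partial_\mu F=(\dot F/N)\,u_\mu$. Since $\mathbf u$ belongs to the tetrad, $\widetilde\nabla\mathbf u=0$ and $C_{\mu\nu\lambda}u^\lambda=\nabla_\mu u_\nu$. Equation \eqref{eq:E} becomes
\begin{equation}
E_{\mu\nu}=\frac{\dot F}{N}\Big[-HP_{\mu\nu}-u_\mu A_\nu-u_\mu(3Hu_\nu-A_\nu)+3Hg_{\mu\nu}\Big]=\frac{2H\dot F}{N}\,P_{\mu\nu}\ .
\end{equation}
This tensor is symmetric and isotropic. Hence the sixteen equations \eqref{eq:eom} reduce to two, namely $\kappa\rho=F\bar\rho+V$ and $\kappa p=F\bar p-V-2H\dot F/N$. By Eqs.~\eqref{eq:gauss} and \eqref{eq:Tgauge} they are equivalent to
\begin{equation}
2\kappa\rho=f+12H^2F\ ,\qquad \kappa(\rho+p)=F\,(\bar\rho+\bar p)-\frac{2H\dot F}{N}\ .
\label{eq:reduced}
\end{equation}

It remains to find the triad.\footnote{Orthonormal divergence-free triads on a three-manifold correspond to generalized Killing spinors \cite{Mor14}. We will not need this correspondence.} On a slice with metric $B^2d\mathbf x^2$, we rotate the Cartesian triad about $\mathbf n=\mathbf x/r$ by an angle $\chi(t,r)$:
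\begin{equation}
\mathbf e_i=B^{-1}Q_{ij}\,\partial_j\ ,\qquad
Q_{ij}=\cos\chi\;\delta_{ij}+(1-\cos\chi)\,n_in_j+\sin\chi\;\epsilon_{ijk}n_k\ .
\label{eq:triad}
\end{equation}
Any radial function $w$ satisfies $\partial_j(w\,n_in_j)=(\partial_rw+2w/r)\,n_i$ and $\partial_j(w\,\epsilon_{ijk}n_k)=0$. Therefore
\begin{equation}
\mathrm{div}_h\,\mathbf e_i=B^{-3}\,\partial_j\big(B^2Q_{ij}\big)
=\frac{n_i}{B^3}\left[\partial_r(B^2)+\frac{2B^2}{r}(1-\cos\chi)\right]
=\frac{2n_i}{R}\,\big(\partial_sR-\cos\chi\big)\ ,
\label{eq:div}
\end{equation}
where $\partial_s=B^{-1}\partial_r$ is the unit radial vector, so that $\partial_sR=1+r\,\partial_r\ln B$. The derivatives of $\chi$ have dropped out, and the condition on the triad is algebraic:\footnote{Up to the convention for the angle, Eq.~\eqref{eq:twist} is also what the antisymmetric equations of Ref.~\cite{Col24} give for zero boost and $T=T(t)$. That $T$ does turn out to depend only on $t$ is the content of Eq.~\eqref{eq:Tgauge}.}
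\begin{equation}
\cos\chi=\partial_sR\ .
\label{eq:twist}
\end{equation}
For McVittie geometry, Eq.~\eqref{eq:ident} gives $\cos\chi=N$, and so $\sin\chi=2\sqrt\mu/(1+\mu)=\sqrt{2m/R}$. The angle is real because the mass is positive. The resulting co-tetrad is
\begin{equation}
\mathbf e^0=\frac{1-\mu}{1+\mu}\,dt\ ,\qquad
\mathbf e^i=a\,(1+\mu)\Big[(1-\mu)\,dx^i+2\mu\,n_i\,dr+2\sqrt\mu\;\epsilon_{ijk}\,n_k\,dx^j\Big]\ .
\label{eq:tetrad}
\end{equation}

In summary, using ${}^3\mathcal R=0$ and Eq.~\eqref{eq:mcvG}, \emph{the tetrad \eqref{eq:tetrad} is smooth on the whole region $R>2m$, has $T=-6H^2$, and solves the $f(T)$ equations with the source \eqref{eq:fluid} if and only if}
\begin{eqnarray}
2\kappa\rho&=&f(T)+12H^2f'(T)\ ,
\label{eq:fried}\\
\kappa(\rho+p)&=&-\frac{2\dot H\,\big[f'(T)+2Tf''(T)\big]}{\sqrt{1-2m/R}}\ .
\label{eq:press}
\end{eqnarray}

Equation \eqref{eq:fried} is the usual modified Friedmann equation, and Eq.~\eqref{eq:press} becomes its usual companion as $R\to\infty$. Thus each flat $f(T)$ cosmology $\{a(t),\rho(t),p_\infty(t)\}$ gives a McVittie solution for every $m>0$. It has the same $a(t)$ and $\rho(t)$, and its pressure is fixed by $\rho+p=(\rho+p_\infty)/N$. The tetrad tends to the standard one, $\{dt,\,a\,dx^i\}$, both for $r\to\infty$ and for $m\to0$. Its leading correction is of order $\sqrt m$, so it cannot be found by expanding the tetrad in integer powers of the mass.

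As an example, take the model $f=T-\gamma(-T)^{-n}$ of Ref.~\cite{Ben09}, with $\gamma,n>0$. It is singular at $T=0$, so the tetrad of Ref.~\cite{Bej17} cannot be used. For an expanding background of dust, Eq.~\eqref{eq:fried} reads
\begin{equation}
6H^2-\frac{(2n+1)\,\gamma}{(6H^2)^{n}}=\frac{2\kappa\rho_0}{a^3}\ .
\end{equation}
Here $H$ decreases to the value $H_0>0$ given by $(6H_0^2)^{n+1}=(2n+1)\gamma$, with no cosmological constant. No solution with constant $T$ has this expansion history for the same matter, since $H^2$ would then be an affine function of $\rho$. The studies of the causal structure of McVittie spacetime \cite{Kal10,Lak11} involve only the metric, so they carry over. When $27m^2H_0^2<1$, the horizon found in Ref.~\cite{Kal10} lies at $t\to\infty$ and at the smaller positive root $R_->2m$ of $1-2m/R-H_0^2R^2$.

The torsion stays bounded as this surface is approached. Indeed,
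\begin{equation}
d\mathbf e^0=d\ln N\wedge\mathbf e^0\ ,\qquad d\mathbf e^i=d\ln B\wedge\mathbf e^i+Q_{kj}\,dQ_{ij}\wedge\mathbf e^k\ .
\end{equation}
The components of these forms in the tetrad are built from the angular derivatives of $\mathbf n$, which are of size $1/R$, and from
\begin{equation}
\partial_s\ln N=\frac{m}{NR^2}\ ,\quad \mathbf u(\ln B)=H\ ,\quad \partial_s\ln B=\frac{N-1}{R}\ ,\quad
\mathbf u(\chi)=-\frac H2\tan\chi\ ,\quad \partial_s\chi=-\frac{\sin\chi}{2R}\ .
\end{equation}
Hence every scalar polynomial in the torsion tensor is bounded for $R\geq R_0>2m$ as long as $H$ is bounded. By contrast, $T$ diverges at the horizon for the usual static Schwarzschild frame \cite{Col25}. We do not claim that the tetrad itself extends through the horizon.

\section{Classification of McVittie solutions}
\label{sec:all}

We now know two kinds of solution with the metric \eqref{eq:mcv}. Since a tetrad contains six functions besides the metric, one might expect many more. To settle this, consider an \emph{arbitrary} tetrad of the metric \eqref{eq:mcv}, with $m>0$, defined on a connected open subset $\mathcal U$ of the region $R>2m$. Suppose that it solves Eq.~\eqref{eq:eom} with the source \eqref{eq:fluid}. We make two assumptions:
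\begin{enumerate}
\item[(i)] $f''$ does not vanish identically on any interval;
\item[(ii)] there is no instant at which all the derivatives $\dot H,\ddot H,\dots$ vanish.
\end{enumerate}
The first holds for any nonlinear analytic $f$. The second holds if $\dot H\neq0$, and also for any non-constant analytic $H$. It implies that $H\dot H\neq0$ on a dense open set.

\subsection{The gradient of $f'(T)$}

All the terms of Eq.~\eqref{eq:eom} other than $E_{\mu\nu}$ have the perfect fluid form. Therefore
\begin{equation}
E_{\mu\nu}=\alpha\,u_\mu u_\nu-\beta\,P_{\mu\nu}\ ,\qquad \alpha=\kappa\rho-F\bar\rho-V\ ,\qquad \beta=\kappa p-F\bar p+V\ .
\label{eq:ab}
\end{equation}
With the help of Eq.~\eqref{eq:kin}, the identities \eqref{eq:kernel} and \eqref{eq:bianchi} become
\begin{gather}
\alpha\;\mathbf u(F)=0\ ,\qquad \beta\,\partial_iF=0\ ,
\label{eq:alg}\\
\mathbf u(\alpha)+3H(\alpha+\beta)=\left(\tfrac12T-\bar\rho\right)\mathbf u(F)\ ,
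\label{eq:time}\\
(\alpha+\beta)\,\partial_i\ln N+\partial_i\beta=-\left(\tfrac12T+\bar p\right)\partial_iF\ .
\label{eq:space}
\end{gather}
We will show that they force $\partial_iF=0$.

Suppose first that $\mathbf u(F)$ and some $\partial_iF$ are both nonzero at a point, and hence on an open set. There $\alpha=\beta=0$ by Eq.~\eqref{eq:alg}, so Eqs.~\eqref{eq:time} and \eqref{eq:space} give $\bar\rho=T/2=-\bar p$. By Eq.~\eqref{eq:mcvG} this means $\dot H=0$ on an open set, which contradicts (ii).

Therefore, if some $\partial_iF$ is nonzero at a point, then $\mathbf u(F)=0$ and $\beta=0$ near that point. In that neighborhood choose a small box in the comoving spherical coordinates $(t,r,\theta,\phi)$ on which $H\dot H\neq0$ and one of the spatial derivatives $\partial_iF$ never vanishes. Since $dF=f''dT\neq0$, both $F$ and $T$ are independent of $t$ in the box. Equation \eqref{eq:time} reduces to $\mathbf u(\alpha)+3H\alpha=0$, so $\alpha B^3$ is also independent of $t$. In terms of $b(t)=m/(2a)>0$, which is strictly monotonic in the box, we have
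\begin{equation}
N=\frac{r-b}{r+b}\ ,\qquad B=\frac{m\,(r+b)^2}{2b\,r^2}\ ,\qquad \partial_r\ln N=\frac{2b}{(r+b)(r-b)}\ .
\end{equation}
Dividing Eq.~\eqref{eq:space} by $\partial_iF$ and fixing the angles, we obtain
\begin{equation}
X(r)-3H^2-2\dot H\;\frac{r+b}{r-b}=Y(r)\;\frac{b^4}{(r+b)^7\,(r-b)}\ .
\label{eq:poles}
\end{equation}
Here $X=T/2$ and $Y$ are independent of $t$, and $Y=0$ if $i$ is an angular direction.

Evaluating Eq.~\eqref{eq:poles} at two different times and subtracting, we see that $Y$ is a rational function of $r$. Then so is $X$. Hence, for each $t$, Eq.~\eqref{eq:poles} is an identity between rational functions, and it can be examined outside the physical range of $r$. Choose $t$ so that neither $b$ nor $-b$ is a pole of $X$ or $Y$, and so that $Y(-b)\neq0$ unless $Y\equiv0$. This excludes only finitely many times. The left side is regular at $r=-b$, so $Y\equiv0$. But then the left side has a pole at $r=b$, because $\dot H\neq0$, while the right side vanishes. This contradiction proves that $\partial_iF=0$ throughout $\mathcal U$.

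\subsection{Homogeneous torsion scalar}
\label{sec:hom}

Next we work near a point where $F=F(t)$ and $\dot F\neq0$. This part of the argument is valid for any shear-free metric. By Eq.~\eqref{eq:alg}, $\alpha=0$. The vector $\mathbf u$ need not belong to the tetrad, so Eq.~\eqref{eq:E} now reads
\begin{equation}
E_{\mu\nu}=\mathbf u(F)\Big[-C_{\mu\nu\lambda}u^\lambda-u_\mu c_\nu+g_{\mu\nu}\,c_\lambda u^\lambda\Big]\ ,\qquad
C_{\mu\nu\lambda}u^\lambda=HP_{\mu\nu}+u_\mu A_\nu-\widetilde\nabla_\mu u_\nu\ ,
\label{eq:Ehom}
\end{equation}
where $u^\nu\widetilde\nabla_\mu u_\nu=0$. The spatial part of $E_{\mu\nu}$ must equal $-\beta P_{\mu\nu}$. Hence there is a function $\sigma$ such that
\begin{equation}
\widetilde\nabla_X\mathbf u=\sigma X\quad\text{for every $X$ tangent to the slices}\ .
\label{eq:umb}
\end{equation}
It follows that $c_\lambda u^\lambda=3(H-\sigma)$ and $\beta=-2(H-\sigma)\,\mathbf u(F)$. Substituting in Eq.~\eqref{eq:time} and using Eq.~\eqref{eq:gauss}, we find
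\begin{equation}
T={}^3\mathcal R-6H^2+12H\sigma\ .
\label{eq:Tsigma}
\end{equation}

The mixed components $u^\mu Y^\nu E_{\mu\nu}$ must vanish for every spatial vector $Y$. Since $c_\lambda=(u^\mu u^\nu+P^{\mu\nu})\,C_{\mu\nu\lambda}$ and $C$ is antisymmetric in its last two indices, Eq.~\eqref{eq:Ehom} turns this condition into
\begin{equation}
P^{\mu\nu}\,C_{\mu\nu\lambda}\,Y^\lambda=0\ ,\qquad\text{or equivalently}\qquad P^\mu{}_\lambda\,T^\lambda{}_{\mu\nu}\,Y^\nu=0\ .
\label{eq:trace}
\end{equation}

The function $\sigma$ is restricted by the flatness of $\widetilde\nabla$. In terms of the components $U^a=\mathbf e^a(\mathbf u)$, Eq.~\eqref{eq:umb} says that $dU^a=\sigma\,\mathbf e^a$ on each slice. Taking the exterior derivative on the slice, we get
\begin{equation}
X(\sigma)\,Y^\lambda-Y(\sigma)\,X^\lambda+\sigma\,T^\lambda{}_{\mu\nu}X^\mu Y^\nu=0
\end{equation}
for all spatial $X,Y$. The spatial trace over $X$ gives $-2Y(\sigma)=0$, because the torsion term drops out by Eq.~\eqref{eq:trace}. So $\sigma$ is constant on each slice. Furthermore, $U^a$ maps the slice into the unit hyperboloid, and $-\eta_{ab}\,dU^adU^b=\sigma^2h$. If $\sigma\neq0$, this map is a local isometry from $\sigma^2h$ to hyperbolic space. Thus \emph{on each slice, either $\sigma=0$ or $h$ has constant sectional curvature $-\sigma^2$}.

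McVittie slices have ${}^3\mathcal R=0$. Hence $\sigma=0$, and Eq.~\eqref{eq:Tsigma} gives $T=-6H^2$. Moreover, $U^a$ depends locally only on $t$, so a Lorentz transformation $\Lambda(t)$ of the tetrad achieves $\mathbf e_0=\mathbf u$. Such a transformation changes $C_{\mu\nu\lambda}$ by a term
\begin{equation}
\delta C_{\mu\nu\lambda}=N^{-1}u_\mu\;\ell_{ab}(t)\,e^a_\nu e^b_\lambda\ ,\qquad \ell_{ab}=-\ell_{ba}\ ,
\label{eq:deltaC}
\end{equation}
which does not affect Eq.~\eqref{eq:trace}. For the transformed tetrad, Eq.~\eqref{eq:trace} with $Y=\mathbf e_i$ is just $\mathrm{div}_h\,\mathbf e_i=0$. We have recovered the conditions \eqref{eq:gauge}.

Conversely, apply any $\Lambda(t)$ to a tetrad satisfying Eq.~\eqref{eq:gauge}. By Eq.~\eqref{eq:deltaC}, $\delta c^\mu$ is a combination of the vectors $N^{-1}\mathbf e_i$ with coefficients depending on $t$. These vectors are spatial and have zero spacetime divergence, so $T$ is unchanged. In Eq.~\eqref{eq:Ehom} the variations of the first two terms cancel and that of the third vanishes, so $E_{\mu\nu}$ is unchanged too. The transformations $\Lambda(t)$ are therefore remnant symmetries of these solutions, in the sense of Ref.~\cite{Fer15}.

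\subsection{The two branches}

Finally, we show that the two behaviors cannot coexist in $\mathcal U$. Let $Z$ be the open set where $dT\neq0$. Its subset where $dF\neq0$ is dense in $Z$, since otherwise $f''$ would vanish on an interval of values of $T$, against (i). Hence $T$ and $-6H^2$ agree, together with all their derivatives, on the closure $\overline Z$. Outside $\overline Z$, $T$ is locally constant.

If $\overline Z$ were neither empty nor the whole of $\mathcal U$, it would have a boundary point in $\mathcal U$. All the derivatives of $T$, and therefore of $H^2$, would vanish there. The Taylor series of $H$ would then be constant, against (ii). So either $T$ is constant or $\overline Z=\mathcal U$. In the latter case Eq.~\eqref{eq:umb} with $\sigma=0$ and Eq.~\eqref{eq:trace} hold on a dense set, and by continuity everywhere.

In summary, \emph{under assumptions {\rm(i)} and {\rm(ii)}, a tetrad of McVittie geometry that solves the $f(T)$ equations with a comoving perfect fluid on a connected open set belongs to exactly one of two branches:}
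\begin{enumerate}
\item[(a)] \emph{$T$ is constant.}
\item[(b)] \emph{$T=-6H^2$, the density and pressure are given by Eqs.~\eqref{eq:fried} and \eqref{eq:press}, and the tetrad locally satisfies Eq.~\eqref{eq:gauge} up to a Lorentz transformation depending only on $t$.}
\end{enumerate}
Conversely, every tetrad of the form described in (b) is a solution with that density and pressure. Branch (a) contains the tetrad of Ref.~\cite{Bej17} when $f$ is regular at $T=0$, and branch (b) contains the tetrad \eqref{eq:tetrad}.

Within branch (b), spherical symmetry singles out the tetrad \eqref{eq:tetrad}. A tetrad is spherically symmetric if, after a constant Lorentz transformation, each rotation of space acts on it as the same constant rotation of the index $i$ \cite{Hoh19}. Then $U^i$ is a vector that is constant on the spheres and invariant under rotations, so it vanishes and $\mathbf e_0=\pm\mathbf u$. At each point, the orthogonal matrix relating the triad to the Cartesian one commutes with the rotations about $\mathbf n$. Up to an overall sign it therefore has the form \eqref{eq:triad}, and Eq.~\eqref{eq:div} gives $\cos\chi=N$. Thus \emph{the tetrad \eqref{eq:tetrad} and its mirror image $\chi\to-\chi$ are the only spherically symmetric solutions with non-constant $T$}, up to constant Lorentz transformations. In particular, frames with $\sin\chi=0$, such as the Cartesian one, can solve the equations only on branch (a).

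\section{Cosmology with spatial curvature}
\label{sec:curv}

There are two generalizations of the metric \eqref{eq:mcv} to backgrounds of curvature $k=\pm1$, and both are shear-free. In McVittie's original one \cite{McV33}, $B$ is divided by $1+kr^2/4$ and $\mu$ is multiplied by the square root of the same factor. Its slices have ${}^3\mathcal R=6k\,a^{-2}(1+\mu)^{-5}$, which is not homogeneous. By Section \ref{sec:hom}, a solution with $T=T(t)$ and $\dot F\neq0$ would need $\sigma=0$, and then Eq.~\eqref{eq:Tsigma} would make $T$ inhomogeneous. So this metric admits no such solution, whatever the tetrad. The same argument excludes every shear-free metric whose $\bar\rho$ is not homogeneous.

The second generalization keeps the density homogeneous \cite{Nol98,Nan12,Nol17}. In terms of the area radius it is
\begin{equation}
ds^2=N^2dt^2-\frac{(dR-NHR\,dt)^2}{W}-R^2\,d\mathbf n^2\ ,\qquad W=1-\frac{2m}{R}-\frac{kR^2}{a^2}>0\ ,
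\label{eq:curved}
\end{equation}
where $H=\dot a/a$ and $N(t,R)$ is a positive solution of
\begin{equation}
\partial_R\!\left(\frac{N}{\sqrt W}\right)=\frac{kR}{a^2\,W^{3/2}}\ .
\end{equation}
This equation states that $\mathbf u=N^{-1}\partial_t+HR\,\partial_R$ expands at the same rate $H$ in the radial and angular directions. The Einstein tensor has the perfect fluid form, with ${}^3\mathcal R=6k/a^2$ and $\bar\rho+\bar p=-2(\dot H-k/a^2)/N$.

Equation \eqref{eq:div} concerns a single spherically symmetric slice, so it applies here with $\partial_sR=\sqrt W$. The conditions \eqref{eq:gauge} are thus met by
\begin{equation}
\mathbf e^0=N\,dt\ ,\qquad
\mathbf e^i=n_i\,\frac{dR-NHR\,dt}{\sqrt W}+R\left(\sqrt W\;dn_i+\sqrt{1-W}\;\epsilon_{ijk}\,n_k\,dn_j\right)\ .
\label{eq:curvedtetrad}
\end{equation}
By Eqs.~\eqref{eq:Tgauge} and \eqref{eq:reduced}, this tetrad has $T=-6(H^2-k/a^2)$, and it is a solution if and only if
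\begin{equation}
2\kappa\rho=f+12H^2F\ ,\qquad \kappa(\rho+p)=-\frac2N\left[\frac{d(HF)}{dt}-\frac{kF}{a^2}\right]\ .
\end{equation}

For $k=1$ we have $W<1$, so the tetrad is real on the whole region $W>0$. When $m=0$ and $N=1$, $\chi$ is the polar angle of the three-sphere, and one recovers the frame and the equations of closed $f(T)$ cosmology \cite{Fer11a}. Thus closed universes also admit a central mass without any change in their Friedmann equation.

For $k=-1$ the situation is different. The real homogeneous and isotropic frames of the open universe have $T=-6(H\mp1/a)^2$ \cite{Hoh19}, which is Eq.~\eqref{eq:Tsigma} with $\sigma=\pm1/a$. When $m>0$, the sectional curvature of the slices in the planes tangent to the spheres is $2m/R^3-1/a^2$, which is not constant. By Section \ref{sec:hom}, any solution with $T=T(t)$ and $\dot F\neq0$ must then have $\sigma=0$ and $T=-6(H^2+1/a^2)$. So \emph{the metric \eqref{eq:curved} with $m>0$ admits no solution with $\dot F\neq0$ and the torsion scalar of the real open cosmologies, however small the mass}. The remaining option, $\sigma=0$, requires $\cos\chi=\sqrt W$ for a spherically symmetric tetrad. This has a real solution only for $R^3\leq2ma^2$, so such a tetrad cannot reach the asymptotic region.

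\section{Conclusions}
\label{sec:concl}

McVittie geometry is deformed by $f(T)$ gravity in a definite way: the metric keeps its form, while the expansion law and the pressure change. The tetrad \eqref{eq:tetrad} places a black hole of arbitrary mass in any flat $f(T)$ cosmology, including the self-accelerating ones. With a comoving perfect fluid, and under the mild assumptions (i) and (ii), the only alternative is a constant torsion scalar, of which the solution of Ref.~\cite{Bej17} is an example. A central mass can also be placed in closed universes, but the same family of metrics does not accommodate the torsion scalar of the real open ones.

The new solution shares the limitations of McVittie's model, since it has no accretion and its pressure diverges at $R=2m$ unless $\rho+p_\infty=0$. We have not classified the divergence-free triads that lack spherical symmetry, although we have shown that all of them lead to the same $T$, $\rho$ and $p$. Fluids that are not comoving, the continuation of the frame through the horizon, and the behavior of perturbations are left for future work.

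\end{document}
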